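\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\VV}{\mathbb V}
\newcommand{\XX}{\mathfrak X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{On the greatest common divisor of generalized doubling integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{zeta integrals, doubling method, Speh representations, good sections}
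\subjclass[2020]{11F70 (primary), 22E50 (secondary)}

\begin{abstract}
Let $G$ be a symplectic or split special orthogonal group over a $p$-adic field, $\pi$ any irreducible representation of $G$, and $\tau$ any irreducible unitary generic representation of $\GL_k$.
We prove that $L(s,\pi\times\tau)$ is the greatest common divisor of the generalized doubling integrals attached to good sections.
For $k=1$ this is a theorem of Yamana.
The proof describes the kernel of the integral, near the boundary of $G$, by functions in the Shalika model of a Speh representation.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}
In \cite{PSR}, Piatetski-Shapiro and Rallis introduced the doubling integral for a classical group $G$, and they proposed to define local L-factors as the greatest common divisor (g.c.d.) of the integrals of so-called good sections.
Lapid and Rallis \cite{LR} defined L-factors differently, through $\gamma$-factors, and Yamana \cite{Ya} proved that the two definitions agree.
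Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK} extended the integral to $G\times\GL_k$ by inducing from a Speh representation instead of a character, and the theory of Lapid and Rallis was extended in \cite{CFK22}.

For $k\geq2$ the counterpart of Yamana's theorem has been missing.
The problem is pointed out in the introductions of \cite{GK} and \cite{Luo1}.
It matters because a $\gamma$-factor only sees a quotient of two L-factors, whereas in global applications one must know that the poles of the L-factor are poles of the integrals.
In \cite{CFK24}, this difficulty is avoided at the ramified places by a highly ramified twist.

Our starting point is the work of Ito \cite{Ito}, who studied branching laws by restricting the Shalika model of a Speh representation to a corner of $\GL_{2n}$.
To compute the g.c.d.\ of the resulting integrals, he passed to a model lying between the Shalika and Zelevinsky models.
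There the Shalika functions of a smaller Speh representation can be prescribed freely.
We show that these corner restrictions are also what one sees in the generalized doubling integral near the boundary of $G$, so that Ito's idea becomes available for classical groups.

Here is the result.
Let $F$ be a $p$-adic field with residue cardinality $q$, and put $R=\C[q^{-s},q^s]$.
Let $G$ be $\mathrm{Sp}_c$ or split $\mathrm{SO}_c$ ($c\geq3$ in the latter case), and let $k\geq2$.
We write $Z(s,\omega,f)$ for the generalized doubling integral of a matrix coefficient $\omega$ and a section $f$.
A section is good if it is the sum of a holomorphic section and the image of a holomorphic section under the normalized intertwining operator (see \S\ref{SS:dbl}).

\begin{theo}[Theorem \ref{T:main}]\label{T:int1}
Let $\pi$ be an irreducible representation of $G$ and $\tau$ an irreducible unitary generic representation of $\GL_k$. Then
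$$\langle Z(s,\omega,f)\mid \omega:\text{a matrix coefficient of }\pi,\ f:\text{a good section}\rangle_\C=L(s,\pi\times\tau)R,$$
where $L(s,\pi\times\tau)$ is the factor of \cite{CFK22}, which is also the Artin factor of the L-parameters.
Moreover, every pole of $L(s,\pi\times\tau)$ in $\re s\geq\frac12$ is attained, with its multiplicity, by a holomorphic section.
\end{theo}

\begin{rem}\label{R:int}
\begin{itemize}
\item Luo announced a g.c.d.\ result for tempered representations in the introduction of \cite{Luo1}; we have not seen that manuscript.
In \cite{Luo2} he studied the poles of the intertwining operator for square-integrable $\tau$.
We use neither result, and we do not assume that $\pi$ or $\tau$ is tempered.
\item The last assertion was proved in \cite{CFK24} under local assumptions which cover the unramified places, and archimedean places were treated there too.
The idea of producing poles from integrals for general linear groups comes from that paper and from \cite{Ya}.
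\item We need to know that the L-factor of a tempered pair is holomorphic in $\re s>0$.
We deduce this from Arthur's classification \cite{Ar,AGIKMS} in Proposition \ref{P:llc}, so Theorem \ref{T:int1} inherits the hypotheses of that work.
The trace formula is used nowhere else.
\end{itemize}
\end{rem}

As a consequence, the highly ramified twist can be removed from the entireness theorem of \cite{CFK24}.

\begin{theo}[Theorem \ref{T:glob}]
Let $\pi$ and $\tau$ be unitary cuspidal automorphic representations of $G$ and $\GL_k$ over a number field.
If $\tau|\cdot|^{iy}\not\simeq\tau^\vee$ for all real $y$, then the completed L-function $L(s,\pi\times\tau)$ is entire.
\end{theo}

The paper is arranged as follows.
In \S\ref{S:pre}, we collect what we need about Speh representations, the integrals and the local factors.
In \S\ref{S:zeta}, we describe the kernel functions and prove Theorem \ref{T:int1}, except for one holomorphy statement.
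That statement is proved in \S\ref{S:ft}.
In \S\ref{S:glob}, we give the global consequence.

\section{Preliminaries}\label{S:pre}
\subsection{Notation}\label{SS:not}
Let $\OO$ be the ring of integers of $F$, $\varpi$ a uniformizer and $\psi$ a nontrivial character of $F$.
Representations are smooth and complex.
Parabolic induction, written with $\times$ and $\rtimes$, and Jacquet modules are normalized.
Put $\GL_t^+=\GL_t\cap\M_t(\OO)$.
The letter $\eta$ stands for an arbitrarily small positive number.

Let $V$ be a $c$-dimensional space which is either symplectic ($\varepsilon=1$) or split quadratic with $c\geq3$ ($\varepsilon=-1$).
Let $G$ be the identity component of its isometry group and $n$ its rank.
A \emph{decomposition of rank $t$} is a decomposition $V=X\oplus V_0\oplus X^*$, where $X,X^*$ are dual isotropic subspaces of dimension $t$ orthogonal to $V_0$, together with a basis of $X$.
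It gives a parabolic subgroup $P_X=M_XN$ stabilizing $X$, with opposite unipotent radical $\bar N$.
We write the elements of $M_X\simeq\GL_t\times G_0$ as $m(a,g_0)$ and put $m(a)=m(a,1)$.
The modulus character of $P_X$ is
$$\delta(m(a,g_0))=|\det a|^{c-t+\varepsilon}.$$
Put $z=m(\varpi1_t)$.
The letter $K$ denotes a small open compact subgroup with an Iwahori decomposition $K=N_KM_K\bar N_K$ such that $zN_Kz^{-1}\subset N_K$ and $z^{-1}\bar N_Kz\subset\bar N_K$.

By the Cartan decomposition, each $G(\OO)$-double coset contains some $m(a)$ with $a=\diag(a_1,\dots,a_n)$, $|a_1|\leq\dots\leq|a_n|\leq1$, for one of at most two fixed decompositions of rank $n$.
Put $\|g\|=|\det a|^{-1}$ on this double coset, and let $\Xi$ be Harish-Chandra's function.
We use the following standard facts, and their analogues for general linear groups (see \cite{Wa} and \cite[\S4]{Cas}).
\begin{itemize}
\item[(a)] The function $\Xi^2\|\cdot\|^{-\eta}$ is integrable.
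If $\sigma_i$ and $\pi_0$ are tempered, then the matrix coefficients of
$$\pi_\lambda=\sigma_1|\cdot|^{\lambda_1}\times\dots\times\sigma_r|\cdot|^{\lambda_r}\rtimes\pi_0$$
attached to fixed vectors of the compact picture are $O(\Xi(g)\|g\|^{\max|\re\lambda_i|})$, locally uniformly in $\lambda$.
\item[(b)] If $\omega$ is a matrix coefficient of an admissible representation, then there is a matrix coefficient $\bar\omega$ of its Jacquet module along $P_X$ such that $\omega(m(a))=(\delta^{1/2}\bar\omega)(m(a))$ for all $a\in\GL_t$ close to $0$ in $\M_t(F)$.
Every $\bar\omega$ arises in this way.
\end{itemize}

\subsection{Speh representations and their models (cf.\ \cite[\S\S2--3]{LM}, \cite[\S1]{Ito})}\label{SS:sp}
Fix an irreducible unitary generic representation $\tau$ of $\GL_k$, $k\geq2$.
Write $\tau=\tau_1|\cdot|^{r_1}\times\dots\times\tau_l|\cdot|^{r_l}$ with $\tau_j$ square-integrable and $r_j$ real, and put
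$$\theta=\max_j|r_j|<\tfrac12.$$
In this subsection $c$ is any positive integer.
The Speh representation $\rho_c=\mathrm{Sp}(\tau,c)$ of $\GL_{kc}$ is the unique irreducible subrepresentation of $\tau|\cdot|^{(1-c)/2}\times\dots\times\tau|\cdot|^{(c-1)/2}$.

Let $F^{kc}=\bigoplus_iE_i$ be a grading and $e'$ an endomorphism of degree $1$.
The elements $u$ such that $u-1$ lowers the degree form a unipotent group, with the character $u\mapsto\psi(\tr e'(u-1))$.
The wave front set of $\rho_c$ is given by the partition $(k^c)$, so by \cite[I.16, II.2]{MW}:
\begin{equation}\label{E:wf}
\text{if $\rho_c$ has a nonzero functional transforming by this character, then $(e')^k=0$.}
\end{equation}
If $E_1=\dots=E_k=F^c$ and $e'$ is the shift $E_i\to E_{i+1}$, then such a functional exists and is unique up to a scalar.
It is the Shalika functional $\ell_c$.
It transforms under $\diag(g,\dots,g)$ by the value of the central character of $\tau$ at $\det g$.

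For $t\leq c$ we place $\GL_t$ in the upper left corner of $\GL_{kc}$, and put
$$\varphi_v(a)=|\det a|^{\frac{t-1-(k-1)c}{2}}\,\ell_c(\rho_c(a)v)\qquad(a\in\GL_t,\ v\in\rho_c).$$
Let $\cK_t(\rho_c)$ be the space of these functions.
Each of them has bounded support in $\M_t(F)$, by the equivariance of $\ell_c$.

\begin{lemm}\label{L:asy}
Let $\varphi\in\cK_t(\rho_c)$.
\begin{enumerate}
\item For $a=\diag(a_1,\dots,a_t)$ with $|a_1|\leq\dots\leq|a_t|\leq1$, we have $|\varphi(a)|\ll\prod_i|a_i|^{\frac{t+1}2-i-\theta-\eta}$.
\item Put $S\varphi(a)=\varphi(\varpi^{-1}a)$.
There are $\beta_1,\dots,\beta_d\in\C$, independent of $\varphi$, such that $|\beta_i|\geq q^{-t\theta}$ and $\prod_i(S-\beta_i)\varphi$ vanishes near $0\in\M_t(F)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $\varphi=\varphi_v$, and let $K'\subset\GL_{kc}$ be a small principal congruence subgroup fixing $v$.
We claim that $\ell_c(\rho_c(k'a)v)=\ell_c(\rho_c(a)v)$ for $k'\in K'$ and $a\in\GL_t^+$.
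Use the Iwahori decomposition of $k'$ of type $(c^k)$.
The upper triangular factor fixes $\ell_c$.
The lower triangular factor stays in $K'$ after conjugation by $a^{-1}$.
The middle factor $\diag(g_1,\dots,g_k)$ is the product of $\diag(g_1,\dots,g_1)$, which fixes $\ell_c$, and an element of $K'$ commuting with $a$.
This proves the claim.
Hence $a\mapsto\ell_c(\rho_c(a)v)$ agrees on $\GL_t^+$ with a matrix coefficient of $\rho_c$.

Now $\rho_c$ embeds in a product of square-integrable representations twisted by exponents of absolute value at most $\frac{c-1}2+\theta$.
By (a), its matrix coefficients at the element $a$ in (i) are bounded by a multiple of $\prod_i|a_i|^{\frac{kc+1}2-i-\frac{c-1}2-\theta-\eta}$.
This gives (i).

By (b), near $0$ the function $\varphi$ is $|\det|^{(c-1)/2}$ times a matrix coefficient of the Jacquet module of $\rho_c$ of type $(t,kc-t)$.
By the geometric lemma and Casselman's criterion, the eigenvalues $\chi$ of $\varpi1_t$ on this module satisfy $|\chi|\leq q^{t(\frac{c-1}2+\theta)}$.
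The numbers $\beta=q^{t(c-1)/2}\chi^{-1}$, suitably repeated, satisfy (ii).
\end{proof}

The next lemma is the form in which we use the idea of \cite[Proposition 2.11]{Ito}.

\begin{lemm}\label{L:res}
For $t\leq c$ we have $\cK_t(\rho_t)\subset\cK_t(\rho_c)$.
\end{lemm}
\begin{proof}
By induction, it suffices to find, for $c\geq2$ and $v'\in\rho_{c-1}$, a vector $v\in\rho_c$ such that
\begin{equation}\label{E:step}
\ell_c(\rho_c(a)v)=|\det a|^{\frac{k-1}2}\ell_{c-1}(\rho_{c-1}(a)v')\qquad(a\in\GL_{c-1}).
\end{equation}
Write $E_i=E_i'\oplus Fe_i$, where $e_i$ is the last basis vector, and put $E'=\bigoplus E'_i$.
Let $P'$ be the stabilizer of $E'$.
The representation $\rho_c$ embeds in $\rho_{c-1}|\cdot|^{-1/2}\times\tau|\cdot|^{(c-1)/2}$, induced from $P'$ (\cite[Corollary 2.11]{LM}).
Evaluation at $1$, followed by the Whittaker functional of $\tau$, gives a surjection
$$\Theta:\rho_c\to\rho_{c-1}|\cdot|^{\frac{k-1}2}.$$
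It is equivariant under $\mathcal R=\GL(E')\mathcal N$, where $\mathcal N$ is the unipotent radical of the stabilizer of the flag $E'\subset E'+Fe_1\subset\cdots$, acting by the Whittaker character.
The transition from the intermediate model of type $(c-1,1)$ to the Shalika model (\cite[Corollary 1.4]{Ito}, based on \cite[\S3]{LM}) reads
$$\ell_c(v)=\int_{\mathcal X}\ell_{c-1}(\Theta(\rho_c(x)v))\,dx,\qquad\mathcal X=1+\bigoplus_{i<j}\Hom(E'_j,Fe_i).$$
The group $\mathcal X$ commutes with $\GL_{c-1}=\GL(E_1')$.
It lies in the unipotent radical opposite to $P'$, and also in the mirabolic subgroup $\mathcal P$ fixing the $e_k$-coordinate.

The functions $A_v(p)=\Theta(\rho_c(p)v)$ on $\mathcal P$ form a nonzero submodule of the representation induced from $\mathcal R$.
By \cite[\S3]{BZ77}, this submodule contains the compactly induced representation.
So, for a small congruence subgroup $K'$, we can choose $v$ such that $A_v$ is supported on $\mathcal R(K'\cap\mathcal P)$ and equals $v'$ on $K'\cap\mathcal P$.
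Since $\mathcal R\subset P'$, we have $A_v(x)=1_{K'}(x)v'$ for $x\in\mathcal X$.
Therefore $\ell_c(\rho_c(a)v)=\int_{\mathcal X}\ell_{c-1}(A_v(ax))dx$ is a positive multiple of the right-hand side of \eqref{E:step}.
\end{proof}

For an irreducible representation $\sigma$ of $\GL_t$, the integrals of Ginzburg \cite{Gin} and Kaplan are
\begin{equation}\label{E:GK}
\int_{\GL_t}\varphi(a)\omega_\sigma(a)|\det a|^s\,da\qquad(\varphi\in\cK_t(\rho_t),\ \omega_\sigma:\text{a matrix coefficient of }\sigma).
\end{equation}

\begin{prop}[Kaplan]\label{P:GK}
The integrals \eqref{E:GK} converge for $\re s\gg0$ and span a fractional ideal of $R$.
This ideal contains $\gamma(s,\sigma\times\tau,\psi)^{-1}$, where $\gamma$ is the factor of \cite{JPSS}.
\end{prop}
Indeed, Kaplan's functional equation says that $\gamma(s,\sigma\times\tau,\psi)$ times \eqref{E:GK} is, up to a unit, a dual integral, and the span of the dual integrals contains $1$.
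See the appendix of \cite{CFK24}; this is Appendix C of the arXiv version quoted in \cite[Remark 2.2]{Ito}.

\subsection{The generalized doubling integral (cf.\ \cite{CFGK,Cai,CFK22})}\label{SS:dbl}
From now on $c=\dim V$ and $\ell=\ell_c$.
We use a coordinate-free form of the construction.
Give $F^{2k-1}$ a basis $y_i$ ($|i|<k$) and the form $(y_i,y_j)=(-1)^i\delta_{i,-j}$.
Let $V^-$ be $V$ with the opposite form, and put
$$\VV=(V\otimes F^{2k-1})\oplus V^-=\bigoplus_{|i|<k}\VV_i,\qquad\VV_i=V\otimes y_i\ \ (i\neq0),\qquad\VV_0=V\oplus V^-.$$
Let $H$ and $H_0$ be the identity components of the isometry groups of $\VV$ and $\VV_0$.
Let $Q\subset H$ be the stabilizer of the flag $(\VV_{\leq i})_i$ and $U$ its unipotent radical.
Define $e\in\mathrm{Lie}\,H$ by $e(v\otimes y_i)=v\otimes y_{i+1}$ (with $y_k=0$) and $e|_{V^-}=0$, and put
$$\psi_U(u)=\psi(\tfrac12\tr e(u-1))\qquad(u\in U).$$
We embed $G\times G$ in $H$, with the first factor acting on $V\otimes F^{2k-1}$ and the second on $V^-$.
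It commutes with $e$, so it fixes $\psi_U$.

Let $\Delta\subset\VV_0$ be the diagonal and $P\subset H$ the stabilizer of the Lagrangian $L=\Delta\oplus\VV_1\oplus\dots\oplus\VV_{k-1}$.
We identify $L$ with $V^k$, so that $e|_L$ is the shift and $\GL(L)=\GL_{kc}$.
A \emph{holomorphic section} for $\tau$ is a smooth function $f:H\to\rho_c\otimes R$ such that
$$f(ph)=|\det p|_L|^{s-\frac12+\frac{kc+\varepsilon}2}\rho_c(p|_L)f(h)\qquad(p\in P,\ h\in H).$$
For $g\in G$ and a matrix coefficient $\omega$ of an irreducible representation $\pi$ of $G$, put
$$\Phi_f(g)=\int_{(U\cap P)\backslash U}\ell\bigl(f(u(1,g))\bigr)\psi_U(u)^{-1}du,\qquad Z(s,\omega,f)=\int_G\Phi_f(g)\omega(g)\,dg.$$
These converge absolutely for $\re s\gg0$, and $Z(s,\omega,f)\in\C(q^{-s})$ (\cite{CFK22}; see also \cite{Ka}).
Right translation of $f$ by $(g_1,g_2)$ changes $\Phi_f$ into $\Phi_f(g_1^{-1}\cdot g_2)$.
We call $\Phi_f$ a \emph{kernel function}, and denote the $R$-module of kernel functions by $\cS=\cS(\tau)$.

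Let $M^\dagger(s,\tau)$ be the normalized intertwining operator of \cite{CFK22}.
We include in it all the factors of the functional equation which do not depend on $\pi$, in particular $\gamma(s,\tau,\psi)$ when $G$ is symplectic.
If $f$ is holomorphic, then $D\cdot M^\dagger(s,\tau)f$ is a holomorphic section for $\tau^\vee$, in the variable $1-s$, for some nonzero $D\in R$.
By \cite[\S4]{CFK22},
\begin{equation}\label{E:fe}
Z(1-s,\omega,M^\dagger(s,\tau)f)=\pm\gamma(s,\pi\times\tau,\psi)Z(s,\omega,f),
\end{equation}
where the sign depends only on $k$ and the central character of $\pi$.
The $\gamma$-factor is multiplicative in $\tau$.
If $\pi$ is a constituent of $\sigma\rtimes\pi'$, then
$$\gamma(s,\pi\times\tau,\psi)=\gamma(s,\sigma\times\tau,\psi)\,\gamma(s,\sigma^\vee\times\tau,\psi)\,\gamma(s,\pi'\times\tau,\psi).$$
A \emph{good section} is a section $f_1+M^\dagger(1-s,\tau^\vee)f_2$, where $f_1$ is holomorphic for $\tau$ and $f_2$ is holomorphic for $\tau^\vee$ in the variable $1-s$.

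\subsection{The local factors}\label{SS:L}
For tempered $\pi$, let $\Pi(\pi)$ be the tempered self-dual representation of a general linear group attached to the L-parameter of $\pi$ in \cite{Ar}.

\begin{prop}\label{P:llc}
For tempered $\pi$, we have $\gamma(s,\pi\times\tau,\psi)=\gamma(s,\Pi(\pi)\times\tau,\psi)$.
\end{prop}
\begin{proof}
The right-hand side depends only on the supercuspidal support of $\Pi(\pi)$.
Suppose that $\pi$ is a constituent of $\mu_1\times\dots\times\mu_r\rtimes\pi'$ with supercuspidal data.
Then this support consists of the $\mu_i$, the $\mu_i^\vee$ and the support of $\Pi(\pi')$ (\cite{Mo14,Xu}).
By multiplicativity we may therefore assume that $\pi$ is supercuspidal.

Realize $\pi$ as the component at a place $v$ of a cuspidal automorphic representation (\cite[Appendice 1]{He}).
Let $\Pi$ be the isobaric representation attached to its Arthur parameter.
It is a weak transfer.
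By \cite{CFK24}, a weak transfer preserves the twisted $\gamma$-factors at every place, so $\gamma(s,\pi\times\tau,\psi)=\gamma(s,\Pi_v\times\tau,\psi)$.
The localized parameter is bounded, since $\pi$ is not a constituent of a properly induced representation.
Its packet meets the tempered packet of $\pi$.
Hence $\Pi_v$ and $\Pi(\pi)$ have the same supercuspidal support by \cite[Corollaire 4.2]{Mo09}.
\end{proof}

Consequently, for tempered $\pi$, the L-factor which \cite{CFK22} extracts from the $\gamma$-factor is $L(s,\Pi(\pi)\times\tau)$.
Thus, if $\pi$ and $\sigma$ are tempered representations of $G$ and $\GL_t$, then
\begin{equation}\label{E:temp}
L(s,\pi\times\tau)\text{ and }L(s,\sigma\times\tau)\text{ are holomorphic in }\re s>\theta.
\end{equation}
The same holds with $\tau^\vee$ in place of $\tau$.

By the Langlands classification, a general irreducible $\pi$ is the unique irreducible subrepresentation of some
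\begin{equation}\label{E:lang}
\sigma_1|\cdot|^{-b_1}\times\dots\times\sigma_r|\cdot|^{-b_r}\rtimes\pi_0,\qquad b_1>\dots>b_r>0,
\end{equation}
with $\sigma_i$ and $\pi_0$ irreducible and tempered.
(For $\mathrm{SO}_{2n}$ we allow both classes of isotropic flags. We put $b_1=0$ if $r=0$.)
For $\lambda\in\C^r$ put
$$L(s,\lambda,\tau)=L(s,\pi_0\times\tau)\prod_iL(s+\lambda_i,\sigma_i\times\tau)L(s-\lambda_i,\sigma_i^\vee\times\tau).$$
By definition, $L(s,\pi\times\tau)=L(s,-b,\tau)$ with $b=(b_1,\dots,b_r)$.
Every constituent of $\pi_\lambda$ has the $\gamma$-factor
\begin{equation}\label{E:gam}
\epsilon(s,\lambda)\,L(1-s,\lambda,\tau^\vee)/L(s,\lambda,\tau),
\end{equation}
where $\epsilon(s,\lambda)$ is a nonzero monomial in $q^{\pm s}$ and the $q^{\pm\lambda_i}$.

\section{The local zeta integral}\label{S:zeta}
\subsection{The main results}
\begin{theo}\label{T:main}
Let $\pi$ be an irreducible representation of $G$ with Langlands data \eqref{E:lang}.
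\begin{enumerate}
\item For every holomorphic section $f$, we have $\Phi_f(g)\in R$ for all $g$, and the integral over $G$ defining $Z(s,\omega,f)$ converges absolutely for $\re s>\theta+b_1$.
\item If $\re s_0\geq\frac12$, then there are $\omega$ and a holomorphic section $f$ such that $Z(s,\omega,f)/L(s,\pi\times\tau)$ does not vanish at $s_0$.
\item For every $\omega$ and every holomorphic section $f$, we have $Z(s,\omega,f)\in L(s,\pi\times\tau)R$.
\item The integrals $Z(s,\omega,f)$ of good sections span $L(s,\pi\times\tau)R$.
\end{enumerate}
\end{theo}

We prove (i) in \S\ref{SS:ker} and (ii) in \S\ref{SS:pole}.
Parts (iii) and (iv) are proved in \S\ref{SS:end}, using Proposition \ref{P:hol}, whose proof occupies \S\ref{S:ft}.

\subsection{The kernel functions}\label{SS:ker}
We identify $Px\in P\backslash H$ with the Lagrangian $x^{-1}L$.
Let $\Omega$ be the set of those Lagrangians which meet $\VV_{<0}$ trivially.
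It is the open $Q$-orbit $P\backslash PUH_0$.
The following lemma is essentially contained in the orbit analysis of \cite{GK} and \cite{Cai}; we include a short proof.

\begin{lemm}\label{L:open}
Every element of $\cS$ is of the form $\Phi_f$ with $f$ supported in $\Omega$.
\end{lemm}
\begin{proof}
The function $\Phi_f$ depends only on the image of $f$ in the $(U,\psi_U)$-coinvariants.
So it suffices to show that the sections over the complement of $\Omega$ have no such coinvariants.
By the localization principle \cite[6.9, 6.15]{BZ76}, we may consider one $U$-orbit at a time.
Each orbit contains a graded Lagrangian $L'=\bigoplus L'_i$, because the stabilizer $P'$ of a Lagrangian and $Q$ have a common maximal torus.

Suppose that the fibre at $L'$ has a nonzero $(U\cap P',\psi_U)$-equivariant functional.
The unipotent radical $N'$ of $P'$ acts trivially on the fibre, so $\psi_U$ is trivial on $U\cap N'$.
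Since $\mathrm{Lie}\,N'$ is graded and $e$ is homogeneous, $e$ is then orthogonal to $\mathrm{Lie}\,N'$.
This means that $eL'\subset L'$.
The image of $U\cap P'$ in $\GL(L')$ is the unipotent group attached to the grading of $L'$, and $\psi_U$ induces on it the character attached to $e|_{L'}$.
By \eqref{E:wf}, $e^kL'=0$.
But $e^k$ is injective on $\VV_i$ for $i<0$.
Hence $L'\cap\VV_{<0}=0$, that is, $L'\in\Omega$.
\end{proof}

Let $\XX=H_0\Delta$, a compact variety of Lagrangians of $\VV_0$.
We regard $G$ as an open subset of $\XX$ through $\iota(g)=\{(gv,v)\mid v\in V\}$.
Then $(g_1,g_2)\iota(g)=\iota(g_1gg_2^{-1})$.

Fix a decomposition of rank $t$.
For $y\in\M_t(F)=\operatorname{End}X$, define $\nu(y)\in H_0$ as follows.
It fixes $X\oplus0$, $0\oplus X^*$ and $V_0\oplus V_0^-$ pointwise, and
$$\nu(y)(0,x)=(yx,x),\qquad\nu(y)(x^*,0)=(x^*,{}^tyx^*)\qquad(x\in X,\ x^*\in X^*).$$
For $a\in\M_t(F)$ put
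$$\Gamma(a)=\nu(a-1)\Delta=\{(ax,x)\}\oplus\{(v_0,v_0)\mid v_0\in V_0\}\oplus\{(x^*,{}^tax^*)\}.$$
If $a$ is invertible, then $\Gamma(a)=\iota(m(a))$.
We extend the notation $\varphi_v$ linearly to $v\in\rho_c\otimes R$, using a basis of $V$ which begins with that of $X$.

\begin{prop}\label{P:ker}
\begin{enumerate}
\item The module $\cS$ is stable under multiplication by locally constant functions on $\XX$.
\item For each $\Phi\in\cS$ there is a locally constant function $v:\M_t(\OO)\to\rho_c\otimes R$ such that
$$\Phi(m(a))=\delta(m(a))^{\frac12}|\det a|^s\varphi_{v(a)}(a)\qquad(a\in\GL_t^+).$$
\item Every constant function $v$ with value in $\rho_c$ occurs in (ii).
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Phi=\Phi_f$ with $f$ supported in $\Omega$.
The map $\Omega\to\XX$ sending $L'$ to the image of $L'\cap\VV_{\leq0}$ in $\VV_0$ is continuous and $U$-invariant.
It sends $Pu(1,g)$ to $\iota(g)$.
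Multiplying $f$ by the pullback of a function on $\XX$ gives (i).

Let $\bar N_P$ be the unipotent radical of a parabolic subgroup opposite to $P$ whose Lagrangian is graded, and put $U_0=U\cap\bar N_P$.
Then $U_0$ is a set of representatives for $(U\cap P)\backslash U$.
For $h\in H_0$, the map $u\mapsto Puh$ identifies $U_0$ with a fibre of $\Omega\to\XX$.
Hence the integrand of
$$v_f(h)=\int_{U_0}f(uh)\psi_U(h^{-1}uh)^{-1}du\ \in\rho_c\otimes R$$
has compact support, locally uniformly in $h$.
So $v_f$ is locally constant.

For $a\in\GL_t$ put $h=\nu(1-a)$ and $p=(1,m(a))h^{-1}$.
The element $p\in H_0$ sends $(x,x)$ to $(ax,ax)$, and it fixes $(v_0,v_0)$ and $(x^*,x^*)$.
Thus $p\in P\cap Q$ and $p|_L=\diag(a,1_{kc-t})$.
In the integral defining $\Phi(m(a))$ we substitute $u=pu'p^{-1}$.
Since $(1,m(a))$ fixes $\psi_U$, we have $\psi_U(u)=\psi_U(h^{-1}u'h)$.
The tangent space of $(U\cap P)\backslash U$ is the space of $\varepsilon$-symmetric forms on $L$ vanishing on $\Delta\times\Delta$.
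So the substitution multiplies the measure by $|\det a|^{-(k-1)c}$, and we obtain
$$\Phi(m(a))=|\det a|^{s-\frac12+\frac{kc+\varepsilon}2-(k-1)c}\,\ell\bigl(\rho_c(a)v_f(\nu(1-a))\bigr).$$
The exponent equals $s+\frac{c-t+\varepsilon}2+\frac{t-1-(k-1)c}2$.
This is (ii), with $v(a)=v_f(\nu(1-a))$.

Finally, let $v\in\rho_c$ and $h_0\in H_0$.
Take $f$ supported on $P\bar N_1h_0$ and equal to $v$ on $\bar N_1h_0$, where $\bar N_1$ is a small open compact subgroup of $\bar N_P$.
Then $v_f$ is a fixed positive multiple of $v$ near $h_0$.
Since $a\mapsto\Gamma(a)$ embeds the compact set $\M_t(\OO)$ in $\XX$, we can patch finitely many such kernel functions by (i).
This proves (iii).
\end{proof}

\begin{cor}\label{C:est}
For $\Phi\in\cS$ we have $\Phi(g)\in R$ for all $g\in G$, and
$$|\Phi(g)|\ll\Xi(g)\|g\|^{-\re s+\theta+\eta}$$
locally uniformly in $s\in\C$.
\end{cor}
\begin{proof}
The function $\Phi$ has only finitely many translates under $G(\OO)\times G(\OO)$.
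So we may assume that $g=m(a)$ as in the Cartan decomposition, with $t=n$.
Apply Proposition \ref{P:ker} (ii) and Lemma \ref{L:asy} (i).
The product $\delta(m(a))^{1/2}\prod_i|a_i|^{\frac{n+1}2-i}$ is the square root of the modulus character of a Borel subgroup at $g$, which is $O(\Xi(g))$.
\end{proof}

Theorem \ref{T:main} (i) follows from this corollary and \S\ref{SS:not} (a).

\subsection{The boundary of $G$}\label{SS:bd}
Let $\XX_t$ be the set of $\Gamma\in\XX$ with $\dim\Gamma\cap(V\oplus0)=t$; this is the stratification used in \cite{PSR,KR}.
We have $\XX_0=\iota(G)$, and $\bigcup_{t'\geq t}\XX_{t'}$ is closed.
By Witt's theorem, every point of $\XX_t$ is a $(G\times G)$-translate of $\Gamma(0)$ for some decomposition of rank $t$.

\begin{lemm}\label{L:chart}
The map
$$\xi:N\times\M_t(F)\times G_0\times\bar N\to\XX,\qquad\xi(u,a,g_0,\bar u)=(u\,m(1,g_0),\bar u^{-1})\Gamma(a)$$
is an open embedding.
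Its value lies in $\XX_{\dim\ker a}$, and equals $\iota(u\,m(a,g_0)\bar u)$ if $a$ is invertible.
\end{lemm}
\begin{proof}
Only the first assertion needs proof.
Let $\mathbb X=(X\oplus0)\oplus(0\oplus X^*)$, and let $\mathbb N$ be the unipotent radical of its stabilizer in $H_0$.
A Lagrangian $\Gamma$ with $\Gamma\cap\mathbb X=0$ has a reduction $\Gamma_0\subset\mathbb X^\perp/\mathbb X=V_0\oplus V_0^-$.
The Lagrangians with a given reduction form one $\mathbb N$-orbit.
Those whose reduction is the graph of some $g_0\in G_0$ form an open subset of $\XX$.

The group $B=(N\times\bar N)\nu(\M_t(F))$ contains the kernel of the natural map $\mathbb N\to\Hom(V_0\oplus V_0^-,\mathbb X)$.
Its image under this map is $\Hom(V_0,X)\oplus\Hom(V_0^-,X^*)$.
The stabilizer of $(m(1,g_0),1)\Gamma(0)$ in $\mathbb N$ maps isomorphically onto the space of homomorphisms vanishing on the graph of $g_0$.
These two subspaces are complementary.
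Hence $B$ acts simply transitively on each of the above orbits, and $\xi$ is an isomorphism onto the above open set.
\end{proof}

We call the image of $\xi$ a \emph{chart of rank $t$}.

\subsection{The proof of Theorem \ref{T:main} (ii)}\label{SS:pole}
Let $J(\pi)$ be the span of the integrals $Z(s,\omega,f)$ of holomorphic sections.
It is an $R$-module.
By Proposition \ref{P:ker} with $t=0$, the module $\cS$ contains the characteristic function of every small $K$.
So $1\in J(\pi)$.

\begin{prop}\label{P:low}
Let $\sigma\boxtimes\pi'$ be an irreducible subquotient of the Jacquet module of $\pi$ along $P_X$.
Then $J(\pi)$ contains all the integrals \eqref{E:GK} for $\sigma$.
\end{prop}
\begin{proof}
Let $\varphi\in\cK_t(\rho_t)$ and let $\omega_\sigma$ be a matrix coefficient of $\sigma$.
By \S\ref{SS:not} (b), there are a matrix coefficient $\omega$ of $\pi$ and an integer $j\geq0$ such that $\omega(m(a))=\delta(m(a))^{1/2}\omega_\sigma(a)$ on $\varpi^j\GL_t^+$.
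Translating $\varphi$ by a central element changes \eqref{E:GK} by a unit of $R$.
So we may assume that $\varphi$ is supported in $\varpi^j\GL_t^+$.

By Lemma \ref{L:res} and Proposition \ref{P:ker} (iii), there is $\Phi\in\cS$ such that
$$\Phi(m(a))=\delta(m(a))^{\frac12}|\det a|^s\varphi(a)\qquad(a\in\GL_t^+).$$
Choose $K$ such that $\Phi$ and $\omega$ are bi-$K$-invariant.
Multiply $\Phi$ by the characteristic function of the open compact set
$$\xi\bigl(N_K\times\varpi^j\M_t(\OO)\times(K\cap G_0)\times\bar N_K\bigr).$$
The product lies in $\cS$ by Proposition \ref{P:ker} (i).
In the coordinates $g=um\bar u$, the Haar measure of $G$ is $\delta(m)^{-1}du\,dm\,d\bar u$.
Hence the integral of this product against $\omega$ is a positive multiple of \eqref{E:GK}.
\end{proof}

\begin{proof}[proof of Theorem \ref{T:main} (ii)]
Let $j$ be the number of indices $i$ with $b_i+\theta\geq\re s_0$.
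Since $\re s_0>\theta$, it follows from \eqref{E:temp} that $L(s,\pi\times\tau)$ has the same order at $s_0$ as
$$L_j(s)=\prod_{i\leq j}L(s-b_i,\sigma_i\times\tau).$$
If $j=0$, we use $1\in J(\pi)$.
Otherwise, by Frobenius reciprocity, a Jacquet module of $\pi$ has an irreducible subquotient $\sigma\boxtimes\pi'$ in which $\sigma$ is a constituent of $\sigma_1|\cdot|^{-b_1}\times\dots\times\sigma_j|\cdot|^{-b_j}$.
By Propositions \ref{P:GK} and \ref{P:low}, $J(\pi)$ contains $\gamma(s,\sigma\times\tau,\psi)^{-1}$.
Up to a unit this is
$$L_j(s)\prod_{i\leq j}L(1-s+b_i,\sigma_i^\vee\times\tau^\vee)^{-1}.$$
For $i\leq j$ we have $\re(1-s_0+b_i)\geq1-\theta>\theta$.
So the last product is nonzero at $s_0$ by \eqref{E:temp}.
Thus some element of $J(\pi)$, and hence some single integral, has a pole at $s_0$ of at least the required order.
\end{proof}

\subsection{The proof of Theorem \ref{T:main} (iii) and (iv)}\label{SS:end}
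For $\Phi=\Phi_f\in\cS$, let $\cF\Phi$ be the kernel function of $M^\dagger(s,\tau)f$.
It is a bi-$K$-invariant function on $G$, for some $K$, with values in $\C(q^{-s})$.
By Corollary \ref{C:est} for $\tau^\vee$, we have
\begin{equation}\label{E:dual}
|\cF\Phi(g)|\ll\Xi(g)\|g\|^{\re s-1+\theta+\eta}
\end{equation}
locally uniformly in $s$, outside the zeros of some nonzero $D\in R$.
By the maximum principle, \eqref{E:dual} also holds near any point where all the values of $\cF\Phi$ are holomorphic.
The functional equation \eqref{E:fe} reads
\begin{equation}\label{E:F}
\int_G\cF\Phi(g)\omega(g)\,dg=\pm\gamma(s,\pi\times\tau,\psi)\int_G\Phi(g)\omega(g)\,dg.
\end{equation}
For $\re s<1-\theta$, \eqref{E:dual} shows that $\cF\Phi$ is a Harish-Chandra Schwartz function.
Such a function is determined by its integrals against tempered matrix coefficients (\cite{Wa}).
So \eqref{E:F} shows that $\cF\Phi$ depends only on $\Phi$, and that $\cF$ is $R$-linear and commutes with translations by $G\times G$.

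\begin{prop}\label{P:hol}
For every $\Phi\in\cS$ and $g\in G$, the function $\cF\Phi(g)$ is holomorphic in $\re s<1-\theta$.
\end{prop}

Granting this, we finish the proof.
The use of convexity in the parameters below is modelled on \cite{BP}.

\begin{proof}[proof of Theorem \ref{T:main} (iii)]
The matrix coefficient $\omega$ is a matrix coefficient of $\pi_{-b}$.
Extend it to a family $\omega_\lambda$ of matrix coefficients of $\pi_\lambda$, using fixed vectors in the compact picture.
Put $|\lambda|=\max_i|\re\lambda_i|$ and
\begin{align*}
Z_+(s,\lambda)&=L(s,\lambda,\tau)^{-1}\int_G\Phi_f\,\omega_\lambda\,dg&&\text{on }\mathcal D_+=\{\re s>\theta+|\lambda|\},\\
Z_-(s,\lambda)&=\pm\epsilon(s,\lambda)^{-1}L(1-s,\lambda,\tau^\vee)^{-1}\int_G(\cF\Phi_f)\,\omega_\lambda\,dg&&\text{on }\mathcal D_-=\{\re s<1-\theta-|\lambda|\}.
\end{align*}
The sign is that of \eqref{E:F}, which does not depend on $\lambda$.
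These functions are holomorphic by \S\ref{SS:not} (a), Corollary \ref{C:est}, \eqref{E:dual} and Proposition \ref{P:hol}.

Since $\theta<\frac12$, the convex set $\mathcal D_+\cap\mathcal D_-$ is not empty.
For purely imaginary $\lambda$, the representation $\pi_\lambda$ is a direct sum of irreducible ones, so $Z_+=Z_-$ by \eqref{E:F} and \eqref{E:gam}.
Hence $Z_+=Z_-$ on all of $\mathcal D_+\cap\mathcal D_-$.
We obtain a holomorphic function on the connected tube domain $\mathcal D_+\cup\mathcal D_-$, whose convex hull is $\C^{r+1}$.
By Bochner's tube theorem \cite[Theorem 2.5.10]{Ho}, it extends to an entire function.
Taking $\lambda=-b$, we see that $Z(s,\omega,f)/L(s,\pi\times\tau)$ is entire.
It is also rational in $q^{-s}$, so it lies in $R$.
\end{proof}

\begin{proof}[proof of Theorem \ref{T:main} (iv)]
Let $f_2$ be a holomorphic section for $\tau^\vee$.
By \eqref{E:fe} and \eqref{E:gam} for $\tau^\vee$, the two functions
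$$\frac{Z(s,\omega,M^\dagger(1-s,\tau^\vee)f_2)}{L(s,\pi\times\tau)}\qquad\text{and}\qquad\frac{Z(1-s,\omega,f_2)}{L(1-s,\pi\times\tau^\vee)}$$
agree up to a unit of $R$.
By (iii) for $\tau$ and $\tau^\vee$, the integrals of good sections divided by $L(s,\pi\times\tau)$ therefore span an ideal of $R$.
This ideal has no common zero in $\re s\geq\frac12$ by (ii) for $\tau$, and none in $\re s\leq\frac12$ by (ii) for $\tau^\vee$.
Hence it is $R$.
\end{proof}

\section{The holomorphy of $\cF$}\label{S:ft}
This section is devoted to Proposition \ref{P:hol}.
For compactly supported $\Phi$ it follows from the Plancherel theorem.
In general, a Hecke operator moves the support of $\Phi$ off a boundary stratum.
A pole of $\cF\Phi$ would then give an eigenfunction of this operator which decays too fast for its eigenvalue.

\subsection{A Hecke operator}
Fix a decomposition of rank $t>0$ and a subgroup $K$ as in \S\ref{SS:not}, with its Haar measure of volume $1$.
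For a right $K$-invariant function $\Phi$ on $G$, put
$$T\Phi(g)=\delta(z)^{-\frac12}\int_K\Phi(g\kappa z^{-1})\,d\kappa.$$
By the Iwahori decomposition, $T^j$ is given by the same formula with $z^j$ in place of $z$.

\begin{lemm}\label{L:T}
Let $\Phi\in\cS$ be right $K$-invariant.
Assume that it is supported in $P_X\bar N_K$ and in a compact subset of the chart.
Let $\beta_i$ be as in Lemma \ref{L:asy} (ii).
Then $\prod_i(T-\beta_iq^{ts})\Phi\in\cS$ is supported in a compact subset of $\bigcup_{t'<t}\XX_{t'}$.
\end{lemm}
\begin{proof}
Since $\Phi$ is right $K$-invariant, the integral defining $T\Phi$ reduces to an average over $\bar u\in\bar N_K$.
In particular $T\Phi$ vanishes outside $P_X\bar N$.
For $p\in P_X$ and $\bar u_0\in\bar N$, the element $p\bar u_0\bar uz^{-1}$ lies in $P_X\bar N_K$ if and only if $\bar u_0\bar u\in z^{-1}\bar N_Kz$.
The last group has index $\delta(z)^{-1}$ in $\bar N_K$.
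Therefore
\begin{equation}\label{E:T}
T\Phi(p\bar u_0)=1_{\bar N_K}(\bar u_0)\,\delta(z)^{\frac12}\Phi(pz^{-1}).
\end{equation}
So $T\Phi$ satisfies the same assumptions as $\Phi$.

On the support of $\Phi$, the coordinates $u$ and $g_0$ stay in compact sets.
The corresponding left translates $\Phi(u\,m(1,g_0)\,\cdot)$ are finite in number.
By Proposition \ref{P:ker} (ii), for $a$ near $0$ each of them is given at $m(a)$ by $\delta(m(a))^{1/2}|\det a|^s\varphi(a)$ with $\varphi\in\cK_t(\rho_c)\otimes R$.
By \eqref{E:T}, the operator $T$ acts on such an expression by replacing $\varphi$ with $q^{ts}S\varphi$.
By Lemma \ref{L:asy} (ii), the function $\prod_i(T-\beta_iq^{ts})\Phi$ vanishes for $a$ near $0$.
The assertion now follows from Lemma \ref{L:chart}.
\end{proof}

\subsection{The proof of Proposition \ref{P:hol}}
\begin{proof}[proof of Proposition \ref{P:hol}]
Fix $s_0$ with $\re s_0<1-\theta$.
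Suppose that the largest order $d$ of a pole at $s_0$ among the functions $\cF\Phi(g)$ is positive.
Let $\Psi_0(g)$ be the value of $(s-s_0)^d\cF\Phi(g)$ at $s_0$.
Then $\Psi_0$ is a nonzero function on $G$, invariant on both sides under an open subgroup.
By \eqref{E:dual} and Cauchy's formula on a small circle,
\begin{equation}\label{E:lead}
|\Psi_0(g)|\ll\Xi(g)\|g\|^{\re s_0-1+\theta+\eta}.
\end{equation}
We show that this cannot happen, by induction on the least $t$ such that the closure of the support of $\Phi$ in $\XX$ lies in $\bigcup_{t'\leq t}\XX_{t'}$.

Let $t=0$, so that $\Phi$ has compact support in $G$.
For tempered $\pi$, the factor $\gamma(s,\pi\times\tau,\psi)$ is holomorphic at $s_0$ by \eqref{E:temp}.
So the right-hand side of \eqref{E:F} is holomorphic at $s_0$, and Cauchy's formula gives $\int_G\Psi_0\,\omega\,dg=0$ for every tempered $\omega$.
By \eqref{E:lead}, $\Psi_0$ is a Schwartz function.
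Hence $\Psi_0=0$, a contradiction.

Let $t>0$.
Cover the closure of the support by finitely many disjoint open compact sets, each of which either avoids $\bigcup_{t'\geq t}\XX_{t'}$ or lies in a translate of a chart of rank $t$.
By Proposition \ref{P:ker} (i), the induction hypothesis and translation, we may assume that $\Phi$ is supported in a compact subset of a chart of rank $t$.
Its $\bar u$-coordinate then lies in an open compact subgroup $C$ of $\bar N$.
Choose $K$ with $\bar N_K\subset C$ such that the finitely many translates $\Phi(\cdot\,\bar u_1)$, $\bar u_1\in C$, are right $K$-invariant.
Then $\Phi$ is a finite sum of translates of the functions $1_{P_X\bar N_K}\Phi(\cdot\,\bar u_1)$.
These lie in $\cS$ by Proposition \ref{P:ker} (i), and they are right $K$-invariant because $P_X\bar N_K=P_XK$.
So we may assume that $\Phi$ is as in Lemma \ref{L:T}.

By that lemma and the induction hypothesis,
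$$\prod_i(T-\beta_iq^{ts})\cF\Phi=\cF\Bigl(\prod_i(T-\beta_iq^{ts})\Phi\Bigr)$$
is holomorphic at $s_0$.
Hence $\prod_i(T-\beta_iq^{ts_0})\Psi_0=0$.
It follows that some nonzero linear combination $\Psi_1$ of the functions $T^j\Psi_0$ satisfies
$$T\Psi_1=\beta q^{ts_0}\Psi_1,\qquad|\beta|\geq q^{-t\theta}.$$
As a finite combination of translates of $\Psi_0$, the function $\Psi_1$ also satisfies \eqref{E:lead}.
We have $\|z^{-j}\|\asymp q^{jt}$ and $\Xi(z^{-j})\ll\delta(z)^{j/2}q^{j\eta}$.
So, for $g$ with $\Psi_1(g)\neq0$ and $j\to\infty$,
$$|\beta q^{ts_0}|^j|\Psi_1(g)|=\delta(z)^{-\frac j2}\Bigl|\int_K\Psi_1(g\kappa z^{-j})\,d\kappa\Bigr|\ll q^{jt(\re s_0-1+\theta+2\eta)}.$$
Thus $|\beta|\leq q^{-t(1-\theta)}$.
Since $\theta<\frac12$, this contradicts $|\beta|\geq q^{-t\theta}$.
\end{proof}

\section{A global consequence}\label{S:glob}
In this section $G$ is a split group of the same type over a number field with adele ring $\mathbb A$.
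Let $\pi$ and $\tau$ be irreducible unitary cuspidal automorphic representations of $G(\mathbb A)$ and $\GL_k(\mathbb A)$, $k\geq2$.
Let $L(s,\pi\times\tau)$ be the completed L-function of \cite{CFK22}.

\begin{theo}\label{T:glob}
If $\tau|\cdot|^{iy}\not\simeq\tau^\vee$ for all real $y$, then $L(s,\pi\times\tau)$ is entire.
\end{theo}
\begin{proof}
We follow the argument outlined in \cite[\S2]{CFK24}.
By the global functional equation of \cite{CFK22}, it suffices to prove holomorphy at each $s_0$ with $\re s_0\geq\frac12$.
For a sufficiently large finite set $S$ of places, the global integral $Z(s)$ satisfies
$$b^S(s)Z(s)=L(s,\pi\times\tau)\prod_{v\in S}\frac{Z(s,\omega_v,f_v)}{L(s,\pi_v\times\tau_v)}.$$
Here $b^S(s)$ is a product of factors $L^S(2s+j,\tau,\wedge^2)$ and $L^S(2s+j,\tau,\mathrm{Sym}^2)$ with $j\geq0$, and of $L^S(s+\frac c2,\tau)$ if $G$ is symplectic.
The partial exterior and symmetric square L-functions do not vanish in $\re s\geq1$ (\cite{Sh}).
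Their product $L^S(s,\tau\times\tau)$ is holomorphic there by our assumption.
So each of them is holomorphic there, and $b^S$ is holomorphic at $s_0$.

By \cite{CFK24}, our assumption implies that $Z(s)$ is holomorphic at $s_0$.
By the same paper, the quotients at the archimedean places can be made nonzero at $s_0$.
By Theorem \ref{T:main} (ii), so can the quotients at all finite places of $S$.
The theorem follows.
\end{proof}

\end{document}
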